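# Gravito-Electromagnetic Quasinormal Modes and Stable Phases of Regular $AdS$ Einstein-Gauss-Bonnet Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coupled gravitational and electromagnetic perturbations of the regular $5D$ $AdS$ Einstein-Gauss-Bonnet black hole with exponential mass function, whose stability was previously inferred from null geodesics. We derive the tensor, vector and scalar master equations for any Lovelock gravity coupled to nonlinear electrodynamics. For all Gauss-Bonnet couplings $\alpha\ge0$ and deviation parameters $k>0$, the Van der Waals critical point and the whole large black hole phase are mode stable. On an explicit interval of couplings we obtain a necessary and sufficient condition for stability. There the Gauss-Bonnet term can stabilize the extremal black hole, which is always unstable in Einstein gravity. We also find a finite-multipole instability of black holes that pass every eikonal test. In Einstein gravity in five or more dimensions, it occurs for every strictly convex electrodynamics with a bounded electric field, including Born-Infeld theory.

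## I. Introduction

Lovelock gravity [1] extends general relativity to higher dimensions while keeping the field equations of second order. Its first nontrivial member is Einstein-Gauss-Bonnet (EGB) gravity. The static EGB black hole [2] is singular, but nonlinear electrodynamics (NLED) can remove the singularity [3]. Myrzakulov, Myrzakulov, Upadhyay and Singh [4] extended this regular solution to $5D$ $AdS$ spacetime and found a Van der Waals critical point.

Ref. [4] also estimated quasinormal modes (QNMs) from the photon sphere and concluded that the black hole is stable. The imaginary part of that estimate is negative by construction, so it cannot detect an instability. Gravitons in Lovelock gravity also need not follow null geodesics [5].

The vacuum Lovelock master equations were derived by Takahashi and Soda [6], and vacuum EGB black holes can be unstable at large multipoles [7, 8]. Takahashi [9] added a Maxwell field, proved vector stability and gave conditions for scalar instability. Recently, Alipour [10] settled the mode stability of $6D$ EGB-Maxwell black holes along their triple line.

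For NLED in $4D$ Einstein gravity, Moreno and Sarbach [11] showed that pointwise inequalities guarantee a stable exterior. Regular centers have a negative squared angular speed of light [12], and in higher dimensions this region can reach outside the horizon [13]. To our knowledge, the coupled perturbations of Lovelock-NLED black holes have not been treated.

We derive them here and use two known tools on the resulting energy. One is the $S$-deformation of Ishibashi and Kodama [14]. The other is the near-horizon test of Durkee and Reall [15], applied to charged de Sitter black holes in Refs. [16, 17]. We find that, unlike in four dimensions, positive propagation speeds do not guarantee stability.

Sec. II describes the solution and Sec. III locates its critical point. The master equations are derived in Sec. IV. Growing QNMs are found in Secs. V and VI, and stability is proved in Sec. VII. The last section collects the results and states what remains open.

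## II. Action, Regular Solution and Horizon Structure

In $n+2\ge5$ dimensions we take

$$I=\int d^{n+2}x\sqrt{-g}\Big[\tfrac12L_{\rm Lovelock}-\tfrac12P^{\mu\nu}F_{\mu\nu}-\mathcal H(D)\Big],\qquad D^2=-\tfrac12P_{\mu\nu}P^{\mu\nu},\tag{1}$$

where $F=dA$ and $\mathcal H$ has a Maxwell weak-field limit. With $\mathcal G^\mu_\nu$ the Lovelock tensor and $E=d\mathcal H/dD$, the field equations are

$$\mathcal G^\mu_\nu=\Theta^\mu_\nu\equiv P^{\mu\lambda}F_{\nu\lambda}+(DE-\mathcal H)\delta^\mu_\nu,\qquad\nabla_\mu P^{\mu\nu}=0,\qquad F_{\mu\nu}=\frac EDP_{\mu\nu}.\tag{2}$$

A static electric solution has $D=q/r^n$ and

$$ds^2=-f\,dt^2+\frac{dr^2}f+r^2\Omega_{ij}dx^idx^j,\qquad\big[r^{n+1}W(\psi)\big]'=\frac2nr^n\mathcal H.\tag{3}$$

Here $\Omega_{ij}$ is the unit sphere metric, $\psi=(1-f)/r^2$, and $W=l^{-2}+\psi+\dots$ is the Lovelock polynomial. We allow $l=\infty$. Define

$$T=r^{n-1}\frac{dW}{d\psi},\qquad N=rf'+2(1-f),\qquad S=qE,\qquad c^2=\frac{d\ln E}{d\ln D},$$

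$$t_1=\frac{rT'}T,\qquad t_2=\frac{rT''}{T'},\qquad\sigma=\frac{rS}{NT}.$$

The function $c^2$ is the squared angular speed of one photon polarization, and may be negative. Eq. (3) and the definition of $c^2$ give

$$(NT)'=2S,\qquad rS'=-nc^2S.\tag{4}$$

We assume the no-ghost conditions $T,T',S>0$ on and outside the event horizon $r_+$, and that $W$ has a simple zero at the asymptotic value of $\psi$. Since $N(r_+)\ge2$, Eq. (4) gives $N>0$ in the exterior.

The black hole of Ref. [4] has $n=3$, $W=l^{-2}+\psi+2\alpha\psi^2$ and $\mathcal H=\frac12D^2e^{-(D/D_0)^{2/3}}$. Its metric function is

$$f=1+\frac{r^2}{4\alpha}\left(1-\sqrt{a+\frac{8\alpha M}{r^4}e^{-k/r^2}}\right),\qquad a=1-\frac{8\alpha}{l^2},\tag{5}$$

with $q^2=6kM$ and $D_0^2=6M/k^2$. We take $k>0$, $\alpha\ge0$ and $a>0$, and use the variables

$$x=\frac k{r^2},\quad\gamma=\frac{4\alpha}{r^2},\quad p=\frac{r^2}{l^2},\quad y=Cx^2e^{-x},\quad C=\frac{8\alpha M}{ak^2}=\frac{4\alpha D_0^2}{3a}.\tag{6}$$

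The constant $C$ depends only on the couplings in the action.

Now $T=r^2[1+\gamma(1-f)]=r^2\sqrt{a(1+y)}$ and $NT=(4-2x)Me^{-x}$. Differentiation gives

$$t_1=\frac{2+xy}{1+y},\qquad\frac{t_2}{t_1}=\frac{K_T}{(2+xy)^2},\qquad2-\frac{t_2}{t_1}=\frac{K_S}{(2+xy)^2},\tag{7}$$

$$K_T=2+y(6-7x+2x^2)-y^2x(3-x),\qquad K_S=6-y(6-15x+2x^2)+y^2x(3+x),$$

$$\sigma=\frac{x(3-x)}{2-x},\qquad c^2=\frac{(1-x)(9-2x)}{9-3x}.\tag{8}$$

At a horizon, $M=e^xr^2(1+\gamma/2+p)$. The $r$-derivative of the right side is $2re^xu$, where

$$u=1-x-\tfrac12x\gamma+(2-x)p .$$

This function is negative for $x\ge2$ and increases with $r$ for $x<2$. A black hole therefore has two horizons or one degenerate horizon, with $u(r_+)\ge0$ and $x_+<2$. The no-ghost conditions hold, both $x$ and $y$ decrease outwards, and

$$1+y_+=(1+\gamma_+)^2/a.\tag{9}$$

With $h=1-f$, differentiating Eq. (5) gives, for $0\le h\le1$,

$$(1+\gamma h)\,rf'=2h\big(1-x-\tfrac12x\gamma h\big)+2(2-x)p\ \ge\ 2hu.\tag{10}$$

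For $h\le0$ we have $rf'=N-2h>0$. Hence $f'>0$ for all $r>r_+$.

## III. Thermodynamics and Van der Waals Fluid

In this section all variables are evaluated at the horizon. The temperature is $T_+=u/[2\pi r(1+\gamma)]$ and the pressure is $P_+=3/(4\pi l^2)$. As in Ref. [4], isobars are taken at fixed $k$ and $\alpha$. The coupling $D_0$ varies along them, so each black hole is later perturbed within its own theory.

The spinodal condition $\partial_rT_+=0$ reads $(1+\gamma)\,r\partial_ru=(1-\gamma)u$, that is,

$$p\,(2+6\gamma+x-x\gamma)=1-\gamma-3x-\tfrac72x\gamma-\tfrac32x\gamma^2.\tag{11}$$

At a critical point we also need $(r\partial_r)^2u=u$, or $p=(1+3x+\frac{15}2x\gamma)/(6+x)$. Eliminating $p$ yields

$$6\gamma+x(12+27\gamma+27\gamma^2)+x^2(3+4\gamma-3\gamma^2)=2.\tag{12}$$

Along $\gamma=4\alpha x/k$, the left side increases from zero for $0<x<2$ and exceeds $2$ before $x=2$. The critical point is therefore unique. It is the maximum of the spinodal pressure (11), so the large black hole phase has $l\ge l_c$ and $r_+\ge r_c$.

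Eq. (12) implies $\gamma<1/3$ and $x\le(2-6\gamma)/(12+27\gamma)$. Consequently

$$2-6x\ge\frac{4+30\gamma}{4+9\gamma},\qquad p\le\frac{14-15\gamma}{54},\qquad a=1-2\gamma p\ge\frac{27-14\gamma+15\gamma^2}{27}.$$

The identity

$$(4+30\gamma)(27-14\gamma+15\gamma^2)-27(4+9\gamma)(1+\gamma)^2=\gamma(1-3\gamma)(295-69\gamma)\ge0$$

then gives $a(2-6x)\ge(1+\gamma)^2$. By Eq. (9), the critical black hole satisfies

$$6x_++y_+\le1,\qquad\text{that is,}\qquad\frac{6k}{r_+^2}+\frac{(1+4\alpha/r_+^2)^2}{1-8\alpha/l^2}\le2.\tag{13}$$

The left side decreases as $r_+$ or $l$ grows. The entire large black hole phase thus satisfies (13).

## IV. Master Equations

We return to general $n$, $W$ and $\mathcal H$. For the multipole $\ell$, put

$$\lambda=\ell(\ell+n-1),\quad\mu=\lambda-n,\quad\nu=\frac\lambda n,\quad\Delta=\mu+\frac{nN}2=n\Big(\nu-f+\frac{rf'}2\Big),\quad G=T\Delta .$$

For $\ell\ge1$ we have $G>0$ and, by Eq. (4), $G'=\mu T'+nS$. We take the linearized Lovelock tensor from Eqs. (3.7), (4.3), (5.2) and (6.2) of Ref. [6]. These are geometric formulas, valid for any $f$.

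### A. Tensor and vector perturbations

Tensor modes do not perturb the matter. Their Lagrangian is [6]

$$L_T=r^2T'\Big(\frac{\dot\phi^2}f-f\phi'^2\Big)-\frac{\lambda\,rT''}{n-2}\phi^2.\tag{14}$$

For vector modes, let $\delta g_{ai}=h_aV_i$ and $\delta A_i=\mathcal AV_i$, with $a=t,r$. The scalar $D$ is unperturbed, so the matter behaves as a Maxwell field of permittivity $D/E=q^2/(r^nS)$. The reduction of Ref. [9] then applies, with its $E^2$ replaced by $S/r^n$. The $ij$ equation gives $h_t=f\phi'/T'$ and $h_r=\dot\phi/(fT')$, and the remaining equations follow from

$$L_V=\frac{\mu\,(\dot\phi^2/f-f\phi'^2)}{2(n-1)r^2T'}+\frac{q^2}{r^2S}\Big[\frac{\dot{\mathcal A}^2}f-f\mathcal A'^2-\frac{\lambda+n-2}{r^2}\mathcal A^2\Big]-\frac1{2r^3T}\Big(2q\mathcal A-\frac{\mu\phi}{n-1}\Big)^2.\tag{15}$$

Its potential energy is a sum of squares. For $\ell=1$ one sets $\mu=0$, apart from a stationary change of angular momentum.

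### B. Scalar perturbations

Take

$$\delta g_{tt}=fH_0Y,\qquad\delta g_{tr}=H_1Y,\qquad\delta g_{rr}=H_2Y/f,\qquad\delta g_{ij}=2r^2\zeta Y\Omega_{ij}.$$

The equation $\nabla_\mu P^{\mu\nu}=0$ is solved by a displacement $\xi(t,r)$ of the flux lines:

$$\sqrt{-g}\,(P^{tr},P^{ti},P^{ri})=q\sqrt\Omega\,\big(1+\lambda\xi Y,\ \xi'\nabla^iY,\ -\dot\xi\nabla^iY\big).$$

Then $\delta\ln D=\eta Y$ with $\eta=\lambda\xi-n\zeta$. The sources are

$$r^n\delta\Theta^a_b=-S\eta Y\delta^a_b,\qquad r^n\delta\Theta^i_a=-S\,\partial_a\xi\,\nabla^iY,$$

and $\delta\Theta^i_j$ is pure trace.

Let $Z=r\zeta'-H_2/2$ and $\Xi=(H_0-H_2)/(2r)$. The trace-free $ij$ equation, the $tr$ and $tt$ equations, one combination of the $rr$ and $ri$ equations, and $dF=0$ give, respectively,

$$\Xi=T''\zeta/T',\qquad\lambda H_1=2nr\,\partial_t\Big[Z+\Big(1-\frac{rf'}{2f}\Big)\zeta\Big],\tag{16}$$

$$(G\zeta-nTfZ)'=\lambda\,(TZ/r+S\xi),\tag{17}$$

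$$\frac{nrT}f\ddot\zeta-\frac{nT}2\big(\dot H_1+f'Z\big)-\frac{GH_0}{2r}+\mu T'\zeta=S\eta+nrfS\xi',\tag{18}$$

$$r^2S\ddot\xi/f=(r^2Sf\xi')'-Sc^2\eta+rS\,\Xi.\tag{19}$$

The left side of (18) is $-1/(2r)$ times Eq. (6.14) of Ref. [6].

We choose the master variables

$$v=\frac{G\zeta-nTfZ}{\lambda G},\qquad b=\xi-nv,$$

and abbreviate

$$w=\frac{\mu T'v-Sb}G,\qquad z_1=v'+w,\qquad z_2=b'-nw .$$

Eqs. (16) and (17) now give

$$Z=\frac{rGz_1}T,\qquad\zeta=\lambda v+nrfz_1,\qquad H_1=\frac{2r}f(\dot\zeta-\Delta\dot v).\tag{20}$$

Also $\eta=\lambda b-n^2rfz_1$, $\xi'=z_2+nz_1$ and $H_0/(2r)=\zeta'-Z/r+\Xi$. Substituting these and Eq. (4) into Eqs. (18) and (19), we find

$$\frac{\ddot v}f=\frac{(r^2fz_1)'}{r^2}+\frac fG(Sz_2-\mu T'z_1)-\frac{2\nu w}r+\frac\Xi{nr},$$

$$\frac{\ddot b+n\ddot v}f=\frac{(r^2Sfz_2)'}{r^2S}+\frac{n(r^2fz_1)'}{r^2}-\frac{\lambda c^2b}{r^2}+\frac\Xi r .$$

With $\Xi=T''\zeta/T'$, these are the Euler-Lagrange equations of

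$$L_S=\frac{r^2}f\Big(\mu T'\dot v^2+\frac Sn\dot b^2\Big)-U,$$

$$U=r^2f\Big(\mu T'z_1^2+\frac Snz_2^2\Big)+\nu\big(2rGw^2-\mu rT''v^2+c^2Sb^2\big).\tag{21}$$

Conversely, every solution of (21) gives a solution of all the linearized equations. The matter equations hold, so $\mathcal E=\delta(\mathcal G-\Theta)$ is divergence free. The $t$ component of this identity gives $\mathcal E^i_t=0$. Write $\mathcal E^i_r=\epsilon\,\nabla^iY/(r^{n+2}f)$. Then Eq. (18) states that $\mathcal E^r_r=-n\epsilon Y/r^{n+1}$, and the angular component gives $\mathcal E^i_j=-\epsilon'Y\delta^i_j/r^n$. The radial component becomes $\Delta\,\epsilon=0$, so $\mathcal E=0$.

For $\ell=1$ the first equation in (16) is absent. However, $\Xi$ cancels from the equation for $b$, which still follows from (21) with $\mu=0$. The residual gauge vector with components $(-r^2Y\nabla^aX,\ X\nabla^iY)$ shifts $v$ by $-X/n$ and leaves $b$ unchanged. When $v=b=0$, Eqs. (19) and (20) make the whole perturbation vanish. Thus $b$ is the only physical dipole, and its energy is nonnegative if $c^2\ge0$. The monopole only changes the mass and charge.

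### C. Two energy identities

Let $Q_1=\nu r\mu T'v^2$ and $Q_2=\nu rSb^2/n$. Using $v'=z_1-w$, $b'=z_2+nw$ and Eq. (4), we obtain

$$U+(Q_1+Q_2)'=\mu T'\big[fr^2z_1^2+2\nu rz_1v+\nu v^2\big]+\frac Sn\big[fr^2z_2^2+2\nu rz_2b+\nu b^2\big].\tag{22}$$

This is nonnegative wherever $f\ge\nu$. Where $f<\nu$, put $\theta=rf'/(\nu-f)$. Then

$$\begin{aligned}U+\Big[\frac f\nu(Q_1+Q_2)\Big]'={}&f\Big[\mu T'(rz_1+v)^2+\frac Sn(rz_2+b)^2\Big]\\&+(\nu-f)\Big[2rGw^2-\mu T'(t_2-\theta)v^2+S\Big(c^2+\frac\theta n\Big)b^2\Big].\end{aligned}\tag{23}$$

The two deformations join continuously at $f=\nu$. Suppose that $f'\ge0$ and $c^2>0$. Minimizing the last bracket over $b$ shows that $\int U\,dr\ge0$ for compactly supported $(v,b)$ if

$$(t_2-\theta)\Big[\frac\Delta2+\frac{\sigma N}{c^2+\theta/n}\Big]\le\mu t_1\qquad\text{wherever }f<\nu.\tag{24}$$

## V. QNMs in the Eikonal Limit

A QNM is proportional to $e^{-i\omega t}$ and ingoing at the horizon. At $AdS$ infinity we impose the Friedrichs condition [18]. In five dimensions it discards the solutions that change the boundary metric or potential:

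- $\phi\sim1$ for tensors;
- $\phi\sim r^2$ and $\mathcal A\sim1$ for vectors;
- $r^2v\sim\ln r$ and $b\sim\ln r$ for scalars.

For $l=\infty$ the mode is outgoing. We call a black hole *mode stable* if it has no QNM with $\operatorname{Im}\omega>0$.

After normalizing the kinetic terms, each sector is a Schrödinger system in the tortoise coordinate, with a symmetric potential. For scalars this follows from $\mu T'v'-Sb'=(Gw)'-\mu T''v+S'b$. A growing QNM is therefore an eigenfunction of a self-adjoint operator, with $\omega^2<0$.

The potential tends to zero at the horizon and at flat infinity. Near $AdS$ infinity the energy is nonnegative, by Eqs. (14), (15) and (22). The operator is thus bounded below and has no negative essential spectrum. It follows that **a growing QNM exists if and only if some compactly supported function has negative potential energy.**

Fix a test function and let $\ell\to\infty$. We use Eq. (14), and then Eq. (21) with $b=0$ and with $v=0$. The leading terms of the energy are

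$$\frac{\lambda rT''}{n-2}\phi^2,\qquad\nu\mu T'(2t_1-t_2)v^2,\qquad\nu c^2Sb^2 .$$

Mode stability therefore requires

$$0\le t_2\le2t_1\quad\text{and}\quad c^2\ge0\qquad\text{for all }r>r_+.\tag{25}$$

These are the eikonal conditions known from Refs. [8, 9, 11]. For the solution (5) they read $K_T\ge0$, $K_S\ge0$ and $x_+\le1$.

They already contradict the unrestricted stability claim of Ref. [4]. For $\alpha=k=0.1$, $l=10$ and $r_+=0.5$, the temperature and heat capacity are positive. However, $x_+=0.4$ and $y_+\approx5.81$ give $K_T<-12$, so tensor modes grow.

## VI. QNMs at Finite Multipole

Consider a degenerate horizon, where $N=2$ and $G=\lambda T$. Eq. (4) gives

$$f\simeq g\,\frac{(r-r_+)^2}{r_+^2},\qquad g=2\sigma-t_1 .$$

Assume that $g>0$ and $c^2\ge0$ there. With $\delta=r/r_+-1$, choose

$$(v,b)=(v_0,b_0)\,\delta^{-1/2}\,\vartheta\big(L^{-1}\ln\delta\big),$$

where $\vartheta$ is a smooth bump supported in $(-2,-1)$. As $L\to\infty$, $L^{-1}\int U\,dr$ tends to a positive multiple of

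$$2(\mu t_1v_0-2\sigma b_0)^2-\mu t_1\Big(\lambda t_2-\frac{ng}4\Big)v_0^2+2\sigma\Big(\lambda c^2+\frac g4\Big)b_0^2 .$$

Minimizing over $b_0$, we find a growing scalar QNM of multipole $\ell\ge2$ whenever, at the horizon,

$$\Big(\lambda t_2-\frac{ng}4\Big)\Big(\frac12+\frac{2\sigma}{\lambda c^2+g/4}\Big)>\mu t_1.\tag{26}$$

This is a violation of the $AdS_2$ Breitenlohner-Freedman bound. For fixed large $L$, the test function is supported away from the horizon. Its energy therefore remains negative for all nearby nonextremal black holes.

### A. The regular black hole

For the extremal solution (5), $T'=2r$ and $T''=2-4\alpha f''$ at the horizon. Hence $t_1=2/(1+\gamma)$ and $t_2=1-\gamma g$.

First let $\alpha=0$. For finite $l$, the condition $u=0$ gives $x_+=(1+2p)/(1+p)>1$, which violates (25). For $l=\infty$ we have $x_+=1$, $c^2=0$ and $\sigma=g=2$. Eq. (26) becomes $\frac{17}2(\lambda-\frac32)>2(\lambda-3)$, which holds for every $\ell\ge2$.

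Next consider the extremal solutions with

$$\tfrac{19}{20}\le x_+<1,\qquad0<\gamma_+\le\tfrac15.\tag{27}$$

An example is $x_+=19/20$, $\gamma_+=1/5$, $p_+=3/70$. At these horizons,

$$3.7\le2\sigma\le4,\qquad g\le\tfrac73,\qquad t_2\ge\tfrac8{15},\qquad c^2\le\tfrac7{120}.$$

For $\ell=2$, the left side of (26) exceeds $2.5\times4=10\ge\mu t_1$. These black holes are unstable.

On the other hand, $u=0$ gives $p_+\le\gamma_+/2$, so Eq. (9) gives $y_+\le1/2$. For $x\le1$ and $y\le1$,

$$K_T\ge2+y-2y^2>0,\qquad K_S\ge6(1-y).\tag{28}$$

The conditions (25) therefore hold strictly throughout the exterior. Since $N$ is bounded, (24) also holds for all large $\ell$.

**Result 1.** *For $\alpha=0$, every extremal solution (5) is unstable. For $\alpha>0$, the extremal solutions (27) and their nonextremal neighbors have a growing quadrupole, although they satisfy (25) strictly and all sufficiently high multipoles are stable.*

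### B. Born-Infeld and other bounded fields

Take Einstein gravity, so that $t_1=n-1$ and $t_2=n-2$. Suppose that $E(D)$ is bounded, with $dE/dD>0$ and $\mathcal H(0)=0$. Then (25) holds strictly for every black hole.

By Eq. (3), every sufficiently large $D$ occurs at a degenerate horizon, whose radius is fixed by

$$r_+^2\Big[2\mathcal H-\frac{n(n+1)}{l^2}\Big]=n(n-1).$$

Convexity gives $DE\ge\mathcal H$, so the left side, regarded as a function of $r$ at fixed $q$, decreases outwards. Integrating Eq. (3) then shows that $f>0$ for $r>r_+$.

As $D\to\infty$, we have $DE/\mathcal H\to1$. Hence $2\sigma=r_+^2DE\to n(n-1)/2$ and $g\to(n-1)(n-2)/2$. Since $E$ is bounded, $\int^\infty c^2\,d\ln D$ converges, and $c^2\to0$ along some sequence. In this limit (26) reduces to

$$56\,\lambda>9(n-1)(n-2).\tag{29}$$

**Result 2.** *In Einstein gravity in five or more dimensions with $\Lambda\le0$, every NLED (1) with a strictly convex $\mathcal H$ and a bounded electric field has unstable nonextremal black holes. Such black holes exist for each $\ell\ge2$ satisfying (29).*

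For Born-Infeld theory with maximal field $E_m$, one has $c^2=1-E^2/E_m^2$. For $n=3$ and $l=\infty$, an extremal horizon has $2\sigma=3(1+c)$ and $g=1+3c$. The quadrupole condition (26) becomes

$$96c^3+625c^2-106c-215<0,$$

which holds for $0\le c\le3/5$. Thus an extremal $5D$ Born-Infeld black hole is unstable once its horizon field reaches $0.8E_m$.

In four dimensions $T=r$, so the negative term $-\mu rT''v^2$ in (21) is absent. This explains the difference from Ref. [11].

## VII. Stable Phases

We now consider the solution (5). Vector modes never grow, and the scalar dipole is stable for $x_+\le1$. It remains to check that $K_T\ge0$ and that $\int U\,dr\ge0$ for $\ell\ge2$, where $\mu\ge5$.

### A. The critical point and the large black hole phase

Assume (13). Then $6x+y\le1$ throughout the exterior, and $K_T>0$ by (28).

The critical black hole approaches $K_S=0$ as $k\to0$, so we need a deformation that is sharp in that limit. Define

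$$\kappa=\frac{3N}{2\Delta}\in(0,1),\qquad\varrho=\frac N{rf'},\qquad\beta=\frac{2\kappa f}{rf'},\qquad B=t_1\beta,\qquad\chi=\frac B{1+B}.$$

In $U+(\chi Q_1)'$, insert the definition of $w$ and drop the nonnegative terms in $z_2^2$ and $S^2b^2$. Completing the squares in $z_1$ and $b$ gives

$$U+(\chi Q_1)'\ge\frac{\nu\mu T'v^2}{(1+B)^2}\,J,$$

$$J=B+B^2\Big(1-\frac\nu f\Big)+rB'+(1+B)\big[2t_1(1-\kappa)-t_2\big]-\frac{2(2+B)^2t_1\sigma\kappa(1-\kappa)}{3c^2}.$$

Eq. (4) gives $rN'/N=2\sigma-t_1$. Together with the definitions, this yields

$$\frac{rB'}B=\frac{rf'}f-1+t_2-t_1+(1-\kappa-\varrho)(2\sigma-t_1),\qquad B\Big(1-\frac\nu f\Big)=t_1(\kappa-\varrho).$$

Therefore

$$J=2t_1-t_2-t_1\sigma R,\qquad R=2\beta(\varrho-1+\kappa)+\frac{2\kappa(1-\kappa)(2+t_1\beta)^2}{3c^2}.\tag{30}$$

We now bound $R$. Eqs. (7) and (8) give $t_1\le2$ and $c^2\ge1-x\ge5/6$. Eq. (9) gives $2\gamma\le y_+$, so $3x+\frac32x\gamma+2\gamma\le1$ and hence $u\ge\frac23(1+\gamma)$. By Eq. (10), $rf'\ge4h/3$, and so $\varrho=1+2h/(rf')\le5/2$.

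Using $2f=rf'+2-N$ and $2\kappa/N=3(1-\kappa)/\mu$, we also have

$$\beta=\kappa+\varrho\Big(\frac{2\kappa}N-\kappa\Big)\le\kappa+\frac\varrho5(3-8\kappa).$$

There are two cases.

- If $\kappa\ge3/8$, then $\beta\le\kappa$ and
$$R\le2\kappa\big(\tfrac32+\kappa\big)+12.8\,\kappa(1-\kappa)=15.8\kappa-10.8\kappa^2<5.8 .$$
- If $\kappa\le3/8$, then $\beta\le\frac32-3\kappa$ and
$$R\le4.5-6\kappa-6\kappa^2+20\kappa(1-1.2\kappa)^2\le4.5+14\kappa-43.2\kappa^2<5.8 .$$

Since $\sigma\le17x/11$ for $x\le1/6$, we get $\sigma R\le9x$. Finally, $1-y\ge6x$ implies

$$K_S\ge36x+14xy+3xy^2\ge9x(2+xy)^2 .$$

By Eq. (7), $J\ge0$. Combining this with Sec. III gives the following.

**Result 3.** *Every black hole (5) satisfying (13) is mode stable in all sectors and multipoles. For all $\alpha\ge0$ and $k>0$, this includes the critical black hole and the whole large black hole phase.*

### B. An exact stability boundary

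Now let $4\le C\le6$. For $1\le x<2$ we have $y\ge4/e$, and so $K_T\le2+y-2y^2<0$. For $x\le1$, each term of $K_T/y^2$ decreases with $x$ along $y=Cx^2e^{-x}$. Thus $K_T$ has a single zero $x_T(C)<1$, and black holes with $x_+>x_T$ are unstable.

Suppose that $x_+\le x_T$. Then $t_2\ge0$ and $0<c^2\le1$ in the exterior. We verify (24), which is trivial unless $t_2>\theta$. Put $s=\sigma/c^2$. We use

$$\Delta\le\tfrac32\nu(2+\theta),\qquad N\le2+\nu\theta,\qquad\nu\le\frac{8\mu}{15},\qquad\frac{1+4\theta/3}{c^2+\theta/3}\le\frac{1+\theta}{c^2}.$$

Together with $\mu\ge5$, these bound the left side of (24) by

$$\frac\mu5(t_2-\theta)\big[4+2s+2\theta(1+s)\big].$$

Expanding in $\theta$, we see that (24) follows from the two inequalities

$$(t_2-1)(1+s)\le1,\qquad t_2(4+2s)\le5t_1.\tag{31}$$

Eqs. (7) and (8) give, for $x<1$,

$$s\le\frac{12x}{7(1-x)},\qquad t_2-1\le\frac{2(1-x)^2y}{1+y}.$$

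The first product in (31) is therefore at most $\frac27(7-2x-5x^2)\,y/(1+y)$. For $x\le1/2$ we have $y<1$, so it is below $1$. For $x\ge1/2$ we have $y\le6/e$, so it is below $\frac{19}{14}\times0.7<1$.

The second inequality in (31) follows from $\Pi\ge0$, where

$$\begin{aligned}\Pi&=35(1-x)(2+xy)^2-4(7-x)K_T\\&=84-132x-(168-360x+224x^2-8x^3)\,y+x(84-5x-31x^2)\,y^2 .\end{aligned}$$

For fixed $y\ge0$, $\Pi$ is concave in $x$ on $[0,1]$. It is enough to check the two endpoints of each interval in Table I. In every row, the range in the last column lies within the allowed ranges of that row and the preceding one.

| $x_j$ | $\Pi(x_j,y)$ | $\Pi\ge0$ for | $y$ on $[x_{j-1},x_j]$ |
|---|---|---|---|
| $0$ | $84-168y$ | $y\le0.5$ | |
| $1/3$ | $40-\frac{1960}{27}y+\frac{710}{27}y^2$ | $y\le0.7$ | $y\le0.48$ |
| $0.4$ | $31.2-59.328y+30.816y^2$ | all $y$ | $y\le0.65$ |
| $0.5$ | $18-43y+36.875y^2$ | all $y$ | any |
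| $0.6$ | $4.8-30.912y+41.904y^2$ | $y\ge0.60$ | $y\ge0.60$ |
| $0.7$ | $-8.4-23.016y+45.717y^2$ | $y\ge0.79$ | $y\ge0.79$ |
| $0.8$ | $-21.6-19.264y+48.128y^2$ | $y\ge0.97$ | $y\ge0.97$ |
| $0.9$ | $-34.8-19.608y+48.951y^2$ | $y\ge1.15$ | $y\ge1.15$ |
| $1$ | $-48-24y+48y^2$ | $y\ge1.31$ | $y\ge1.31$ |

*Table I. Positivity of $\Pi$ on the band $4x^2e^{-x}\le y\le6x^2e^{-x}$. The coefficients are exact.*

Since $K_T$ has the sign of $T''=2-4\alpha f''$, we have proved the following.

**Result 4.** *For $4\le C\le6$, the black hole (5), extremal or not, is mode stable in all sectors and multipoles if and only if*

$$2\alpha f''(r_+)\le1,\qquad\text{equivalently}\qquad k/r_+^2\le x_T(C).\tag{32}$$

Consider, for example, the extremal black hole with $r_+^2=8\alpha$. As $l\to\infty$,

$$x_+\to\tfrac45,\qquad y_+\to\tfrac54,\qquad C\to\tfrac{125}{64}e^{4/5}\approx4.35,\qquad K_T\to1.35>0 .$$

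It is therefore stable for all large $l$.

Within a fixed theory, Eq. (9) shows that $\gamma_+$ increases with $x_+$, while $p_+=(1-a)/(2\gamma_+)$ does not. Hence $u(r_+)$ decreases with $x_+$, and the extremal solution has the largest $x_+$ of all event horizons. On an open set of couplings $(\alpha,l,D_0)$, *every* regular black hole of the theory is thus mode stable, down to zero temperature.

## VIII. Results and Conclusion

We have reduced the linear perturbations of electric Lovelock-NLED black holes to the Lagrangians (14), (15) and (21). For the regular $5D$ $AdS$ EGB black hole, they replace the null-geodesic estimate of Ref. [4] with statements about the actual gravito-electromagnetic modes.

The critical point and the large black hole phase are always stable. For $4\le C\le6$, stability is decided exactly by the horizon inequality (32). The extremal solution is unstable in Einstein gravity, and a suitable Gauss-Bonnet coupling makes it stable.

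The scalar sector also has an instability that no eikonal analysis detects. It affects cold regular black holes, and Born-Infeld black holes in every dimension above four. Positive propagation speeds alone therefore do not establish stability in higher dimensions.

The classification is not complete for $C$ outside $[4,6]$. There, Eqs. (13) and (24) are sufficient for stability, while (26) or a violation of (25) is sufficient for instability, and some black holes fall in between. Our results concern linear modes in the exterior. They do not remove the interior region with $c^2<0$ [12], and they do not determine the end point of the instability.

## References

1. D. Lovelock, J. Math. Phys. **12**, 498 (1971).
2. D. G. Boulware and S. Deser, Phys. Rev. Lett. **55**, 2656 (1985).
3. S. G. Ghosh, D. V. Singh and S. D. Maharaj, Phys. Rev. D **97**, 104050 (2018).
4. Y. Myrzakulov, K. Myrzakulov, S. Upadhyay and D. V. Singh, arXiv:2305.11201.
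5. R. A. Konoplya and Z. Stuchlík, arXiv:1705.05928.
6. T. Takahashi and J. Soda, Prog. Theor. Phys. **124**, 911 (2010), arXiv:1008.1385.
7. R. J. Gleiser and G. Dotti, Phys. Rev. D **72**, 124002 (2005).
8. R. A. Konoplya and A. Zhidenko, arXiv:1701.01652.
9. T. Takahashi, PTEP **2013**, 013E02, arXiv:1209.2867.
10. M. R. Alipour, arXiv:2612.43325.
11. C. Moreno and O. Sarbach, Phys. Rev. D **67**, 024028 (2003).
12. A. De Felice and S. Tsujikawa, arXiv:2410.00314.
13. B. Toshmatov, B. Ahmedov, N. Isamadinova, O. Rahimov and C. Yuan, arXiv:2609.29097.
14. A. Ishibashi and H. Kodama, Prog. Theor. Phys. **110**, 901 (2003).
15. M. Durkee and H. S. Reall, arXiv:1012.4805.
16. O. J. C. Dias and J. E. Santos, arXiv:2005.03673.
17. R.-G. Cai, L. Li and H.-T. Sun, arXiv:2109.06425.
18. A. Ishibashi and R. M. Wald, Class. Quantum Grav. **21**, 2981 (2004).
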